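\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\GPer}{GPer}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp fluctuation estimates for the graph perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a measurable subset of $D=(0,1)^d$, $d\ge2$. The perimeter of $\Omega$ can be estimated by counting the edges that join $\Omega$ to $D\setminus\Omega$ in a geometric graph with $n$ uniform random vertices and radius $\veps$. We determine all centered moments of this count, and its tail exponent, up to constants depending only on $d$. We find a necessary and sufficient condition on an arbitrary sequence of radii for almost sure consistency. When $n^2\veps_n^{d+1}$ is nondecreasing, the condition is $n^2\veps_n^{d+1}/\log\log n\to\infty$. Above this threshold we prove a law of the iterated logarithm. We also obtain a Berry--Esseen bound covering the dense and sparse regimes, and the exact exponential rate of the upper tail. No regularity of $\Omega$ is needed for these results. For smooth sets they give confidence intervals in every dimension.
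\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the random error of the graph cut estimator of perimeter. Let $\x_1,\x_2,\dots$ be independent uniform points in $D=(0,1)^d$, $d\ge2$. Throughout, $\Omega\subset D$ is a measurable set with $0<|\Omega|<1$, and $\Omega^c=D\setminus\Omega$. We join two of the first $n$ points when their distance is at most $\veps$, and count the edges between $\Omega$ and $\Omega^c$.

Garc\'ia Trillos, Slep\v{c}ev and von Brecht \cite{GSB} studied this estimator for sets of finite perimeter. Their main theorem bounds its $p$-th centered moment, with an unspecified dependence on $p$, and asserts almost sure convergence when $n^{-2/(d+1)}\ll\veps_n\ll1$. For smooth sets they prove a central limit theorem in the dense regime $\veps_n\gg n^{-1/d}$. They leave the limit law in the sparse regime open.

We give matching upper and lower bounds for all moments and find the exact condition for almost sure convergence. We then identify the limit law, the almost sure size of the error, and the constant in the exponent of the upper tail.

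\subsection{Set-up and main results}
Let $n\ge2$, $0<\veps\le1$ and $u=\1_\Omega$. Define
\[
h(x,y)=h_\veps(x,y)=\1_{\{|x-y|\le\veps\}}|u(x)-u(y)|,\qquad
\theta=\theta(\veps)=\int_D\int_D h\Rd x\Rd y .
\]
The \emph{cut}, the \emph{graph perimeter} and the \emph{non-local perimeter} are
\[
X=X_{n,\veps}=\sum_{i<j\le n}h(\x_i,\x_j),\qquad
\GPer_{n,\veps}(\Omega)=\frac{X}{\binom n2\veps^{d+1}},\qquad
\Per_\veps(\Omega)=\frac{\theta}{\veps^{d+1}} .
\]
Thus $\E\GPer_{n,\veps}(\Omega)=\Per_\veps(\Omega)$. Let $\Per(\Omega)\in(0,\infty]$ be the perimeter relative to $D$, that is, the total variation of $u$ in $D$. Let $B$ be the unit ball, $\omega_d=|B|$, and $\sigma_d=\int_B|z_1|\Rd z$. It is known that
\begin{equation}\label{eq:mean}
\Per_\veps(\Omega)\le\sigma_d\Per(\Omega),\qquad
\lim_{\veps\to0}\Per_\veps(\Omega)=\sigma_d\Per(\Omega);
\end{equation}
see \cite[Lemma 2.1]{GSB} and \cite{BBM,Dav}.

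Our estimates involve the expected cut and the typical degree. We write
\[
\mu=\mu(n,\veps)=\tbinom n2\theta,\quad \Delta=\omega_d\veps^d,\quad m=n\Delta,\quad
v=\mu(1+m),\quad V=\Var X .
\]
Along a sequence $\veps=\veps_n$ we also write $X_n,\mu_n,V_n$. The letters $c,C$ denote positive constants depending only on $d$ unless stated otherwise, and $\asymp$ means equality up to such constants. In limits with $\Omega$ fixed, $o(\cdot)$ and $O(\cdot)$ may depend on $\Omega$.

For $p,a>0$ put
\[
\beta(p,a)=\sqrt{pa}+\frac{p}{\log(2+p/a)} .
\]
For $p,a\ge1$ this is the order of the $L^p$ norm of a centered Poisson variable of parameter $a$. Define
\begin{align*}
M(p)&=\beta(p,v)+\beta(p,m)^2,\\
\Psi(t)&=\min\Big\{t\log\Big(1+\frac tv\Big),\ \sqrt t\,\log\Big(1+\frac{\sqrt t}{m}\Big)\Big\}.
\end{align*}
For lower bounds we need $\Omega$ to be visible at scale $\veps$, in the sense that
\begin{equation}\label{eq:R}
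\veps\Per_\veps(\Omega)\le c_*|\Omega||\Omega^c| .
\end{equation}
Here $c_*=c_*(d)$ is the constant of Lemma \ref{lem:geo}. \emph{Every} fixed $\Omega$ satisfies \eqref{eq:R} for all small $\veps$. If the perimeter is finite, then $\veps\le c|\Omega||\Omega^c|/\Per(\Omega)$ suffices.

\begin{theorem}\label{th:mom}
For all $p\ge1$ and $t>0$,
\begin{equation}\label{eq:up}
\|X-\mu\|_p\le C\min\{M(p),n^2\},\qquad \Prob(|X-\mu|\ge t)\le3e^{-c\Psi(t)} .
\end{equation}
If \eqref{eq:R} holds and $\mu\ge1$, then for all $p\ge1$ and $0<t\le cn^2$,
\begin{equation}\label{eq:low}
\|X-\mu\|_p\ge c\min\{M(p),n^2\},\qquad \Prob(|X-\mu|\ge t)\ge ce^{-C\Psi(t)} .
\end{equation}
\end{theorem}

The first term of $M(p)$ comes from fluctuations spread along the interface. The second comes from one small ball containing unusually many points on both sides of it.

\begin{remark}
Let $f^2=(n\veps)^{-1}+(n^2\veps^{d+1})^{-1}$. For fixed $p$, \eqref{eq:up} gives
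\[
\|\GPer_{n,\veps}(\Omega)-\Per_\veps(\Omega)\|_p\le C_{p,d}\big(\sqrt{\Per(\Omega)}\,f+f^2\big).
\]
This contains the bound $C_{p,d}\max\{1,\Per(\Omega)\}f$ of \cite[Theorem 1.1]{GSB}, which concerns the range $n^2\veps^{d+1}\ge1$.
\end{remark}

Our second result characterizes almost sure convergence. The radii need not be monotone or regular.

\begin{theorem}\label{th:as}
Let $(\veps_n)$ be any sequence in $(0,1]$, and let $\mu_k^*=\min_{2^k\le n<2^{k+1}}\mu_n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X_n/\mu_n\to1$ almost surely;
\item[(b)] $\sup_{\veps_n\le\veps\le1}|X_{n,\veps}/\mu(n,\veps)-1|\to0$ almost surely;
\item[(c)] $\sum_k\exp(-a\mu_k^*)<\infty$ for every $a>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:as}
Let $\veps_n\to0$ and $\Per(\Omega)<\infty$. Then $\GPer_{n,\veps_n}(\Omega)\to\sigma_d\Per(\Omega)$ almost surely if and only if
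\begin{equation}\label{eq:crit}
\sum_k\exp\Big(-a\min_{2^k\le n<2^{k+1}}n^2\veps_n^{d+1}\Big)<\infty\qquad\text{for every }a>0 .
\end{equation}
If $n^2\veps_n^{d+1}$ is nondecreasing, \eqref{eq:crit} is equivalent to
\[
\veps_n\gg\Big(\frac{\log\log n}{n^2}\Big)^{1/(d+1)} .
\]
If $\Per(\Omega)=\infty$, $\veps_n\to0$ and \eqref{eq:crit} holds, then $\GPer_{n,\veps_n}(\Omega)\to\infty$ almost surely.
\end{corollary}

\begin{remark}
The Borel--Cantelli argument in \cite{GSB} needs $\sum_nf^p<\infty$ for some $p$. This holds when $n^2\veps_n^{d+1}$ grows at least like a power of $n$. If $\ll$ is given its usual meaning, the almost sure assertion of \cite[Theorem 1.1]{GSB} is false as stated: $n^2\veps_n^{d+1}=\log\log n$ is a counterexample for every $\Omega$ of finite perimeter.
\end{remark}

We turn to the distribution of the error. Let $\Phi$ be the standard normal distribution function, and set
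\[
\gamma_d=2\int_0^1|B\cap\{z_1\ge t\}|^2\Rd t,\qquad
s_n^2=\frac{2\sigma_d}{n^2\veps_n^{d+1}}+\frac{4\gamma_d}{n\veps_n}.
\]

\begin{theorem}\label{th:clt}
If \eqref{eq:R} holds, then $V\asymp v$ and
\begin{equation}\label{eq:BE}
\sup_s\Big|\Prob\Big(\frac{X-\mu}{\sqrt V}\le s\Big)-\Phi(s)\Big|\le C\sqrt{\frac{1+m}{\mu}} .
\end{equation}
For fixed $\Omega$ and $\veps_n\to0$, the variable $(X_n-\mu_n)/\sqrt{V_n}$ converges in law to $N(0,1)$ if and only if $\mu_n\to\infty$. If also $\Per(\Omega)<\infty$, then $\Var\GPer_{n,\veps_n}(\Omega)\sim\Per(\Omega)s_n^2$.
\end{theorem}

The limit in the sparse regime is therefore normal. A limit of Gaussian chaos type was anticipated in \cite[Remark 1.12]{GSB}. Using the sparse regime, we can remove the restriction $d\le4$ on the confidence intervals of \cite{GSB}.

\begin{corollary}\label{cor:ci}
Let $d\ge2$. Suppose that $\Omega$ has smooth boundary, $\dist(\Omega,\partial D)>0$, and
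\[
n^{-2/(d+1)}\ll\veps_n\ll\max\{n^{-1/5},n^{-2/(d+5)}\}.
\]
Put $\hat P_n=\GPer_{n,\veps_n}(\Omega)/\sigma_d$. For $0<\alpha<1$, the interval with endpoints
\[
\hat P_n\pm\Phi^{-1}(1-\alpha/2)\,\sigma_d^{-1}s_n\hat P_n^{1/2}
\]
contains $\Per(\Omega)$ with probability tending to $1-\alpha$.
\end{corollary}

The last two theorems give sharp constants. The first holds all the way down to the threshold of Theorem \ref{th:as}.

\begin{theorem}\label{th:lil}
Suppose that $\veps_n\to0$, that $\veps_{n'}/\veps_n\to1$ whenever $n\to\infty$ and $n'/n\to1$, and that $\mu_n/\log\log n\to\infty$. Then, for either sign,
\[
\limsup_{n\to\infty}\frac{\pm(X_n-\mu_n)}{\sqrt{2V_n\log\log n}}=1\qquad\text{almost surely.}
\]
\end{theorem}

\begin{theorem}\label{th:ldp}
Suppose that $\veps_n\to0$ and $\mu=\mu_n\to\infty$. Put $\ell=\log(\sqrt\mu/m)$ and $H(x)=x\log x-x+1$. For every $\delta>0$,
\[
-\log\Prob\big(X_n\ge(1+\delta)\mu\big)\sim
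I_n(\delta):=\min_{0\le s\le\delta}\Big\{\mu H(1+\delta-s)+2\ell\sqrt{s\mu}\Big\}.
\]
\end{theorem}

For a set of finite perimeter, $2\ell\sim(d-1)\log(1/\veps_n)$. The upper tail is Poissonian when $\mu\ll\log^2n$. It has exponent $(d-1)\sqrt{\delta\mu}\log(1/\veps_n)$ when $\mu\gg\log^2n$. The theorem also covers the transition between the two.

\medskip
\emph{Outline.} Subsection \ref{sec:out} explains the method and collects the common tools. Theorem \ref{th:mom} is proved in Section \ref{sec:mom}. Theorems \ref{th:as}, \ref{th:clt}, \ref{th:lil} and \ref{th:ldp} are proved in Sections \ref{sec:as}--\ref{sec:ldp}. Three lemmas are deferred to the appendices.

\subsection{Discussion}
We first compare our results with general estimates for $U$-statistics, and then with work on random geometric graphs and perimeter estimation.

The proof in \cite{GSB} uses the inequalities of Gin\'e, Lata{\l}a and Zinn \cite{GLZ}. Keeping track of $p$ in those inequalities gives $C(\sqrt{pv}+pm+p^2)$. The inequalities of Adamczak and Kutek \cite{AK} give the same expression for Poisson input. For bounded degree, these results bound the probability of a fixed relative error by $e^{-c\sqrt\mu}$. The correct exponent has order $\min\{\mu,\sqrt\mu\log n\}$ for sets of finite perimeter, and the difference is essential in Theorems \ref{th:as} and \ref{th:lil}. Bonnet and Gusakova \cite{BG} use moment expansions to obtain the optimal order $\sqrt t\log t$ for second-order Poisson $U$-statistics as $t\to\infty$, with the intensity and kernel fixed. Theorem \ref{th:mom} is two-sided simultaneously in $t$, $n$, $\veps$ and $\Omega$.

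Bachmann and Reitzner \cite{BR} derive sufficient conditions for strong laws for geometric subgraph counts from concentration estimates. Sakihara and Tsunoda \cite{ST} prove laws of the iterated logarithm for translation invariant component statistics. Their radii are powers of $n$ in the sparse regime, and their samples are coupled differently. Chatterjee and Harel \cite{CH} showed that the upper tail of the total edge count is governed by localization when its mean grows polynomially. Theorem \ref{th:ldp} rests on the same mechanism, but includes arbitrarily slow growth. Competition between Poisson and localized behavior is familiar for Erd\H{o}s--R\'enyi graphs \cite{HMS}.

Central limit theorems for $U$-statistics with varying kernels go back at least to \cite{JJ}. Our proof of \eqref{eq:BE} uses the exchangeable pair argument of Shao and Zhang \cite{SZ}, in the form given by Zhang \cite{Zh}. The additional ingredients are the variance estimates for irregular sets. Other estimators of boundary measure are studied in \cite{CFG,JY}. The consistency of \emph{optimal} cuts requires control of many sets at once and is a different problem; see \cite{ACPP,MP,GMT}.

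We do not determine the exact exponent of the lower tail. We prove that the rate in \eqref{eq:BE} is optimal only when $m$ is bounded.

\subsection{Outline of the argument}\label{sec:out}
For the upper bound we expand a centered moment over graphs and group the terms by connected components, as in the classical method of moments \cite{Ru}. The logarithms in $M(p)$ appear when we optimize over the number of vertices of a component. For the lower bound we extract sums of independent symmetric variables from $X$ by resampling and conditioning.

Only the following lemma, proved in Appendix \ref{app:geo}, is needed to handle arbitrary sets. Put $\bar h(x)=\int_Dh(x,y)\Rd y$, so that $\bar h\le\Delta$, and let $c_0=4^{-d}\omega_d$.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(i)] If $h(x,y)=1$, then $\bar h(x)+\bar h(y)\ge c_0\veps^d$. Moreover,
$\frac12c_0\veps^d\theta\le\int_D\bar h^2\le\Delta\theta$.
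\item[(ii)] The function $\theta$ is continuous and nondecreasing, and $\theta(\veps)=o(\veps^d)$ as $\veps\to0$. For $0<\delta\le1$,
\[
\theta(\veps)\ge c|\Omega||\Omega^c|\veps^{d+1},\qquad
\theta((1+\delta)\veps)\le(1+C\delta)\theta(\veps).
\]
\item[(iii)] There is $c_*=c_*(d)>0$ such that \eqref{eq:R} implies $\Delta\le1/8$ and $\theta\le c_0\veps^d/8$. It also implies that there are $A_1\subset\Omega$ and $A_2\subset\Omega^c$, each of volume $c_0\veps^d/2$, with $h=1$ on $A_1\times A_2$.
\end{enumerate}
\end{lemma}

We record three consequences. First,
\[
V=\tbinom n2\theta(1-\theta)+n(n-1)(n-2)\Big(\int_D\bar h^2-\theta^2\Big).
\]
By the lemma, for the second statement with $\Omega$ fixed,
\begin{equation}\label{eq:var}
V\asymp v\ \text{ under \eqref{eq:R}},\qquad
V\sim\mu+n^3\int_D\bar h^2\ \text{ as }n\to\infty,\ \veps\to0 .
\end{equation}

Second, $\mu\ge c_\Omega n^2\veps^{d+1}$, with $c_\Omega>0$ depending on $\Omega$. If $m>n^{-1/4}$, then $\veps\ge cn^{-5/8}$, and so $\mu\ge c_\Omega mn^{3/8}$. Therefore
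\begin{equation}\label{eq:dich}
\text{either}\quad m\le n^{-1/4}\quad\text{or}\quad\frac{\mu}{1+m}\ge c_\Omega n^{1/8}.
\end{equation}

Third, we use the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose each indicator $Y_a$ in a finite family is independent of the collection of those outside a neighborhood $N_a\ni a$. Then the total variation distance between $\sum Y_a$ and a Poisson variable of the same mean is at most
\[
2\sum_a\Big(\sum_{b\in N_a}\E Y_a\E Y_b+\sum_{b\in N_a\setminus\{a\}}\E Y_aY_b\Big).
\]
For the cut this is at most $8\mu m$. Write $\Pi_a$ for a Poisson variable of mean $a$. By \eqref{eq:dich}, for fixed $\Omega$ and large $n$,
\begin{equation}\label{eq:poi}
\mu\le\log^{10}n\quad\Longrightarrow\quad m\le n^{-1/4}\ \text{ and }\ d_{TV}(X,\Pi_\mu)\le n^{-1/5}.
\end{equation}
Finally, as $a\to\infty$, Stirling's formula gives
\begin{equation}\label{eq:poitail}
\log\Prob(\Pi_a\ge xa)\sim-aH(x),\qquad
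\log\Prob(\pm(\Pi_a-a)\ge t)\sim-\frac{t^2}{2a},
\end{equation}
for fixed $x>1$ and for $\sqrt a\ll t\ll a$.

\section{Proof of Theorem \ref{th:mom}}\label{sec:mom}

The function $x/\log^2(2+x)$ is increasing on $(0,\infty)$. It follows that $M$ is increasing and
\begin{equation}\label{eq:Mreg}
\sqrt\lambda\,M(p)\le M(\lambda p)\le\lambda^2M(p)\qquad(\lambda\ge1).
\end{equation}
Also, $\beta(p,a)\asymp\sqrt{pa}$ for $p\le a$, and $\beta(p,a)\asymp p/\log(2+p/a)$ for $p\ge a$. Changing $a$ by a constant factor changes $\beta$ by at most a constant factor. Considering $t\le a$ and $t>a$ separately gives $\beta(t\log(1+t/a),a)\asymp t$. Hence
\begin{equation}\label{eq:inv}
M(\Psi(t))\asymp t .
\end{equation}
Set $K_p=m+p/\log^2(2+p/m)$, so that $pK_p\asymp\beta(p,m)^2$.

We prove the upper bound in a general form that will be used again. Let $y_1,\dots,y_n$ be i.i.d., and let $g$ be a symmetric measurable kernel with values in $[0,1]$ such that
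\[
\E g(y_1,y_2)=\theta>0,\qquad \sup_y\E g(y,y_2)\le\Delta .
\]
For a pair $a=\{i,j\}$ write $g_a=g(y_i,y_j)$. Let $\mathcal G$ be a nonempty set of pairs. In the next proposition, $X=\sum_{a\in\mathcal G}g_a$, $\mu=\E X$, $m=n\Delta$, and $v,V,M,K_p$ are defined from these as before.

\begin{proposition}\label{prop:gen}
For even $p\ge2$ and $0<z\le c/K_p$,
\begin{equation}\label{eq:key}
\E(X-\mu)^p\le p!\,z^{-p}\exp\Big(\tfrac12Vz^2+Cvz^3(e^{Cz}+K_p)\Big).
\end{equation}
Moreover, $\|X-\mu\|_p\le CM(p)$ for all $p\ge1$. The constants are absolute.
\end{proposition}

\begin{proof}
For $q\ge2$, let $\Sigma_q$ be the sum of $\E\prod_{i\le q}g_{a_i}$ over all $q$-tuples of pairs that form a connected graph and have $a_1\in\mathcal G$. There are at most $|\mathcal G|\binom n{r-2}r^{2(q-1)}$ such tuples with $r$ vertices.

For each tuple, extend $a_1$ to a spanning tree and bound the remaining factors by $1$. Integrate out leaves successively until only $a_1$ is left. This bounds the expectation by $\theta\Delta^{r-2}$. Since $1/(r-2)!\le e^rr^{2-r}$ and $r\le q+1$,
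\begin{equation}\label{eq:conn}
\Sigma_q\le C^q\mu\max_{2\le r\le q+1}\Big(\frac mr\Big)^{r-2}r^{2(q-2)} .
\end{equation}
In particular $V\le\Sigma_2\le Cv$.

Let $3\le q\le p$ and $j=q-2$. We claim that
\begin{equation}\label{eq:claim}
(m/r)^{r-2}r^{2j}\le(1+m)(CjK_p)^j\qquad(3\le r\le q+1).
\end{equation}
Note that $r\le j+3\le4j$. If $m\ge r$, the left side is at most $m(m/r)^jr^{2j}=m(mr)^j$, as required.

If $m<r$, put $w=r/j\le4$ and $a=j/m$, so that $aw>1$. Since $r-2\ge r/3$, the left side is at most $\big(jw(aw)^{-w/6}\big)^{2j}$. We have
\[
w(aw)^{-w/6}\le\frac{C}{\log(2+a)} .
\]
This is immediate if $a\le4$ or $w\le a^{-1/2}$. In the remaining case the left side is at most $we^{-w\log a/12}\le12/\log a$. Finally, $j/\log^2(2+j/m)\le K_p$, which proves \eqref{eq:claim}. Including the term $r=2$, we obtain
\begin{equation}\label{eq:wq}
2^q\Sigma_q\le w_q:=C^q\mu+v\,q!\,(CK_p)^{q-2}\qquad(3\le q\le p).
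\end{equation}

Now expand $\E(X-\mu)^p$ as the sum of $\E\prod_{i\le p}(g_{a_i}-\theta)$ over $\mathcal G^p$. The connected components of a tuple determine a partition of $\{1,\dots,p\}$, and the expectation factors over its blocks. A block of size one contributes zero. A block of size two contributes a nonnegative covariance, and these covariances sum to $w_2:=V$.

For larger blocks, use $|g-\theta|\le2\tilde g$ with $\tilde g=(g+\theta)/2$. The kernel $\tilde g$ satisfies the same hypotheses as $g$, so \eqref{eq:wq} applies to it. Drop the requirement that different components be disjoint, and put $w_1=0$. The exponential formula for set partitions gives
\[
\E(X-\mu)^p\le\sum_\pi\prod_{b\in\pi}w_{|b|}
\le p!\,z^{-p}\exp\Big(\sum_{q=2}^p\frac{w_qz^q}{q!}\Big).
\]
Summing the series proves \eqref{eq:key}.

Take $z=c\min\{\sqrt{p/v},\log(2+p/v),1/K_p\}$. Then $Vz^2+vz^3K_p\le Cp$. Also $vz^3e^{Cz}\le Cp$: for $p\le v$ use $z\le1$, and for $p>v$ use $z^3e^{Cz}\le C(2+p/v)$. Thus $\|X-\mu\|_p\le Cp/z\le CM(p)$. Other values of $p$ follow from \eqref{eq:Mreg}.
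\end{proof}

We return to the cut. The proposition and $|X-\mu|\le n^2$ give the moment bound in \eqref{eq:up}. By \eqref{eq:Mreg} and \eqref{eq:inv}, we can choose $c$ so that $p=c\Psi(t)$ satisfies $CM(p)\le t/e$. If $p\ge1$, Markov's inequality gives the tail bound. If $p<1$, that bound is trivial.

\subsection{Sharpness of the estimates}
We use the following elementary case of the moment estimates for independent sums in \cite{La}. A proof is included in Appendix \ref{app:sum}.

\begin{lemma}\label{lem:sum}
Let $Y_1,\dots,Y_N$ be bounded, symmetric and i.i.d., with $\Prob(|Y_1|\ge1)\ge a/N>0$. If $p$ is even and $\beta(p,a)\ge\kappa>0$, then
\[
\Big\|\sum_iY_i\Big\|_p\ge c_\kappa\min\{N,\beta(p,a)\}.
\]
\end{lemma}

Assume \eqref{eq:R} and $\mu\ge1$, and let $p$ be even. Write $b_1=\beta(p,v)\ge1$ and $b_2=\beta(p,m)^2$. Let $(\x_i')$ be an independent copy of the sample. Choose disjoint index sets $J_1,J_2$ of size $N=\lfloor n/2\rfloor$, and put
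\[
T=\sum_{i\in J_1,\,j\in J_2}\big[h(\x_i,\x_j)-h(\x_i',\x_j)-h(\x_i,\x_j')+h(\x_i',\x_j')\big].
\]
This is the alternating sum of the four cuts obtained by resampling neither, one, or both of the index sets. Hence $\|T\|_p\le4\|X-\mu\|_p$. Fix a sufficiently large $C_1=C_1(d)$.

\emph{Case 1: $b_1\le C_1b_2$.} Take $A_1,A_2$ from Lemma \ref{lem:geo}. The conditional mean of $h(\x_1,\x_2)$ given $\1_{A_1}(\x_1)$ and $\1_{A_2}(\x_2)$ is affine in each indicator. It equals $1$ when both are $1$, is at most $2\Delta$ when exactly one is $1$, and is nonnegative. The coefficient $\chi$ of their product is therefore at least $1-4\Delta\ge1/2$.

Conditioning $T$ on the corresponding indicators of all its variables gives
\[
\chi\sum_{i\in J_1}\big(\1_{A_1}(\x_i)-\1_{A_1}(\x_i')\big)
\sum_{j\in J_2}\big(\1_{A_2}(\x_j)-\1_{A_2}(\x_j')\big).
\]
The two sums are independent. Since $b_2\ge1/C_1$, Lemma \ref{lem:sum} applies to each with $a\asymp m$. Thus $\|T\|_p\ge c\min\{n^2,b_2\}\ge c\min\{n^2,M(p)\}$.

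\emph{Case 2: $b_1>C_1b_2$ and $m\le1/2$.} Here $\mu\le nm/2$, so $v\le n$ and $m\ge1/n$. If $p>n$, then $b_1\le3p$ and $b_2\ge p^2/\log^2(2+p^2)$, contrary to the choice of $C_1$. Hence $p\le n$ and $b_1\le3n$.

Condition on the variables indexed by $J_1$. Then $T=\sum_{j\in J_2}(G(\x_j)-G(\x_j'))$, where
\[
G(y)=\sum_{i\in J_1}\big(h(\x_i,y)-h(\x_i',y)\big)
\]
is integer valued. Let $Q=|\{G\ne0\}|$. We have
\[
Q\le\sum_{i\in J_1}\big(\bar h(\x_i)+\bar h(\x_i')\big)\le m\le\tfrac12 .
\]
The event that exactly one of the $2N$ terms of $G(y)$ is nonzero gives
\[
\E Q\ge\int_D2N\bar h(1-\bar h)^{2N-1}\ge N\theta .
\]
Also $\E Q^2\le(2N\theta)^2+2N\theta\Delta\le C(N\theta)^2$, because $N\theta\ge c/n\ge c\Delta$. By the Paley--Zygmund inequality, $Q\ge N\theta/2$ with probability at least $c$. On that event, each summand of $T$ is nonzero with conditional probability at least $2Q(1-Q)\ge N\theta/2$. Lemma \ref{lem:sum}, with $a=N^2\theta/2\asymp v$, gives $\|T\|_p\ge cb_1\ge cM(p)$.

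\emph{Case 3: $b_1>C_1b_2$ and $m>1/2$.} If $p>\mu/m$, then $b_1\le6pm\le6b_2$, which is excluded. Hence $p\le\mu/m\le n$ and $b_1\asymp\sqrt{p\mu m}$.

Write the Hoeffding decomposition as $X-\mu=U_1+U_2$, where
\[
U_1=(n-1)\sum_i(\bar h(\x_i)-\theta).
\]
Resample each point independently with probability $1/2$, and average given the original sample. This $L^p$ contraction sends $X-\mu$ to $U_1/2+U_2/4$. Therefore $\|U_1\|_p\le5\|X-\mu\|_p$. (This way of bounding a projection is classical; compare \cite{Kw}.)

By Lemma \ref{lem:geo}(i), every pair with $h=1$ has an endpoint in $\{\bar h\ge c_0\veps^d/2\}$. This set consequently has volume at least $\theta/(2\Delta)$. By Lemma \ref{lem:geo}(iii) and Markov's inequality, $\{\bar h\le c_0\veps^d/4\}$ has volume at least $1/2$. Apply Lemma \ref{lem:sum} to
\[
Y_i=\frac{4(\bar h(\x_i)-\bar h(\x_i'))}{c_0\veps^d},\qquad a=\frac{n\theta}{2\Delta}\asymp\frac\mu m .
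\]
It gives $\|U_1\|_p\ge cm\sqrt{p\mu/m}\ge cM(p)$.

This proves the moment bound in \eqref{eq:low} for even $p$. It extends to $p\ge2$ by \eqref{eq:Mreg}, and to $1\le p<2$ by $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$ and \eqref{eq:up}.

Finally, let $t\le cn^2$ and $p=\max\{1,C\Psi(t)\}$. For suitable constants, \eqref{eq:Mreg} and \eqref{eq:inv} give $\|X-\mu\|_p\ge2t$. The two-sided moment bounds give $\|X-\mu\|_{2p}\le C\|X-\mu\|_p$. The Paley--Zygmund inequality for $|X-\mu|^p$ now yields $\Prob(|X-\mu|\ge t)\ge e^{-Cp}$. \qed

\section{Proof of Theorem \ref{th:as}}\label{sec:as}

In this section constants may depend on $\Omega$ and on $\delta\in(0,1/2)$. We first note that
\begin{equation}\label{eq:rel}
\Prob(|X-\mu|\ge\delta\mu)\le3\exp\big(-c\min\{\mu,\log^2n\}\big).
\end{equation}
Indeed,
\[
\Psi(\delta\mu)\ge c\min\Big\{\frac\mu{1+m},\ \sqrt\mu\log\Big(1+\frac{\sqrt\mu}m\Big)\Big\},
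\qquad\frac{\sqrt\mu}m\ge c\veps^{-(d-1)/2}.
\]
Under the first alternative in \eqref{eq:dich}, the minimum is at least $c\min\{\mu,\sqrt\mu\log n\}$. Under the second it is at least $cn^{1/16}$. Both imply \eqref{eq:rel}.

\emph{(c) implies (b).} Condition (c) implies $\mu_k^*\to\infty$. Let $r_k=\min_{2^k\le n<2^{k+1}}\veps_n$. For large $k$ we have $\mu(2^k,r_k)\ge\mu_k^*/5$ and $\theta(r_k)\ge4^{-k}$.

Choose $O(1/\delta)$ integers running from $2^k$ to $2^{k+1}$, with consecutive ratios at most $1+\delta$. Choose radii running from $r_k$ to $1$ along which $\theta$ grows by the factor $1+\delta$, except that the last factor may be smaller. There are at most $Ck$ radii. By \eqref{eq:rel}, the probability that $|X/\mu-1|\ge\delta$ somewhere on the product grid is at most
\[
C\sum_{j\ge0}e^{-c(1+\delta)^j\mu_k^*}+Cke^{-ck^2}\le Ce^{-c\mu_k^*}+Cke^{-ck^2}.
\]
This is summable, so almost surely it happens for only finitely many $k$. Both $X$ and $\mu$ are nondecreasing in $n$ and in $\veps$. Across a grid cell, $\mu$ changes by a factor at most $(1+\delta)^4$ when $k$ is large. Letting $\delta\to0$ proves (b). Clearly (b) implies (a).

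\emph{(a) implies (c).} If $\mu_n$ has a finite limit along a subsequence, \eqref{eq:poi} shows that $\Prob(X_n=0)$ has a positive limit there. This contradicts (a), so $\mu_n\to\infty$.

Suppose the series in (c) diverges for some $a>0$. It still diverges when restricted to those $k$ with $\mu_k^*\le(2/a)\log k$. For such $k$, let $n_k$ attain the minimum defining $\mu_k^*$. Fix an integer $L$, and let $X_k'$ be the cut at radius $\veps_{n_k}$ formed by the points with indices in $(2^{k+1-L},n_k]$. For large $k$,
\[
(1-2^{3-L})\mu_k^*\le\E X_k'\le\mu_k^* .
\]
Choose $L$ large and $\delta$ small in terms of $a$. Since $H(1)=0$, \eqref{eq:poi} and \eqref{eq:poitail} give
\[
\Prob\big(X_k'\ge(1+\delta)\mu_k^*\big)\ge e^{-a\mu_k^*}-O(2^{-k/5}).
\]
These probabilities have a divergent sum on some residue class modulo $L$. On that class the variables $X_k'$ are independent. The second Borel--Cantelli lemma gives $X_{n_k}\ge X_k'\ge(1+\delta)\mu_{n_k}$ infinitely often, contradicting (a). \qed

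\begin{proof}[Proof of Corollary \ref{cor:as}]
By \eqref{eq:mean}, $\mu_n\sim\frac12\sigma_d\Per(\Omega)n^2\veps_n^{d+1}$ when the perimeter is finite. In all cases $\mu_n\ge c_\Omega n^2\veps_n^{d+1}$. The convergence statements follow from the theorem and \eqref{eq:mean}.

For a nondecreasing sequence $\lambda_k$, convergence of $\sum e^{-a\lambda_k}$ implies $ke^{-a\lambda_k}\to0$. Thus the series converges for every $a>0$ exactly when $\lambda_k/\log k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:clt}}\label{sec:clt}

The variance formula follows from \eqref{eq:mean}, \eqref{eq:var} and the next lemma, which is proved in Appendix \ref{app:var}. For smooth sets, this asymptotic is given in \cite[Lemma 3.1]{GSB}.

\begin{lemma}\label{lem:var}
If $\Per(\Omega)<\infty$, then $\veps^{-2d-1}\int_D\bar h^2\to\gamma_d\Per(\Omega)$ as $\veps\to0$.
\end{lemma}

We prove \eqref{eq:BE}. Let $W=(X-\mu)/\sqrt V$, and let $W^i$ be its value when $\x_i$ is replaced by $\x_i'$. Set
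\[
\xi_i=\sum_{j\ne i}\big(h(\x_i,\x_j)-h(\x_i',\x_j)\big),\qquad
\zeta_i=\frac{\xi_i}2+\frac{n-1}2\big(\bar h(\x_i)-\bar h(\x_i')\big).
\]
Then $\xi_i=\sqrt V(W-W^i)$ and $\E[\sum_i\zeta_i\mid\x_1,\dots,\x_n]=X-\mu$. Both $\xi_i$ and $\zeta_i$ change sign when $\x_i$ and $\x_i'$ are exchanged. For every measurable $f$ of at most linear growth, therefore,
\begin{equation}\label{eq:stein}
\E Wf(W)=\frac1{2\sqrt V}\sum_i\E\,\zeta_i\big(f(W)-f(W^i)\big).
\end{equation}
Put $F_1=\sum\zeta_i\xi_i$ and $F_2=\sum|\zeta_i|\xi_i$. Taking $f(w)=w$ gives $\E F_1=2V$, and antisymmetry gives $\E F_2=0$.

Let $f$ be the bounded solution of $f'(w)-wf(w)=\1_{\{w\le s\}}-\Phi(s)$. By \cite[Lemma 2.3]{CGS}, $|f'|\le1$, $|wf(w)|\le1$, and $wf(w)$ is increasing. The function $\varphi(w)=wf(w)+\Phi(s)-\1_{\{w\le s\}}$ is increasing and bounded by $2$ in absolute value. It satisfies $|f'(w)-f'(w')|\le|\varphi(w)-\varphi(w')|$. Consequently
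\[
|f(W)-f(W^i)-(W-W^i)f'(W)|\le(W-W^i)\big(\varphi(W)-\varphi(W^i)\big).
\]
Insert this in \eqref{eq:stein} and use $\E|\zeta_i|\xi_i\varphi(W^i)=-\E|\zeta_i|\xi_i\varphi(W)$. We obtain
\begin{equation}\label{eq:SZ}
|\Prob(W\le s)-\Phi(s)|\le\frac{\sqrt{\Var F_1}}{2V}+\frac{2\sqrt{\Var F_2}}{V}.
\end{equation}

To bound the variances, let $y_i=(\x_i,\x_i')$. Let $g_{ij}=g(y_i,y_j)$ be the average of the eight numbers $h(x,x')$, $\bar h(x)$ and $\bar h(x')$, where $x\in\{\x_i,\x_i'\}$ and $x'\in\{\x_j,\x_j'\}$. This kernel satisfies the hypotheses of Proposition \ref{prop:gen} with the same $\theta$ and $\Delta$. Set $g_{ii}=0$.

Both $\xi_i$ and $\zeta_i$ are sums over $j\ne i$ of functions of $(y_i,y_j)$ bounded by $8g_{ij}$. Let $F$ be $F_1$ or $F_2$. Define $F^{(l)}$ by deleting the index $l$ from the outer sum and from all these inner sums. Then $F^{(l)}$ does not depend on $y_l$, and
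\[
|F-F^{(l)}|\le C\sum_{i,j}g_{li}(g_{lj}+g_{ij}).
\]
Square and sum over $l$. Every resulting product is indexed by a connected $4$-tuple of pairs, and each tuple occurs a bounded number of times. The Efron--Stein inequality and \eqref{eq:conn} give
\[
\Var F\le\sum_l\E(F-F^{(l)})^2\le C\Sigma_4\le C\mu(1+m)^3 .
\]
Since $V\asymp\mu(1+m)$, \eqref{eq:SZ} proves \eqref{eq:BE}.

If $\veps_n\to0$ and $\mu_n\to\infty$, the bound tends to zero by \eqref{eq:dich}. Conversely, $X$ is integer valued, so Chebyshev's inequality shows that it has an atom of mass at least $c/(1+\sqrt V)$. The left side of \eqref{eq:BE} is at least half that mass. If $\mu_n$ is bounded along a subsequence, then so is $V_n$, by \eqref{eq:dich}, and normal convergence fails. The same observation shows that \eqref{eq:BE} has the optimal order when $m$ is bounded and $\mu\ge1$. \qed

\subsection{Application to confidence intervals}
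Under the smoothness and distance assumptions of Corollary \ref{cor:ci}, \cite[Lemma 1.4]{GSB} states that
\[
\Per_\veps(\Omega)=\sigma_d\Per(\Omega)+O(\veps^2).
\]
The upper restriction on $\veps_n$ gives $\veps_n^2=o(s_n)$. The lower restriction gives $\mu_n\to\infty$ and $s_n\to0$, so $\hat P_n\to\Per(\Omega)$ in probability. Theorem \ref{th:clt} and Slutsky's theorem show that
$\sigma_d(\hat P_n-\Per(\Omega))/(s_n\hat P_n^{1/2})$
converges in law to $N(0,1)$. This proves the corollary.

\section{Proof of Theorem \ref{th:lil}}\label{sec:lil}

Consider parameters with $n\to\infty$, $\veps\to0$ and $\mu/\log\log n\to\infty$. Let $p$ be the least even integer greater than $2\log\log n$, and put $\rho=\mu/(p(1+m))$. By \eqref{eq:dich}, $\rho\to\infty$ and
\[
1+K_p\le C(1+m)\rho^{1/8}.
\]
Indeed, for large $n$ the first alternative gives $K_p\le m+1$, and the second gives $p\le\rho^{1/8}$. Since $\sqrt{pv}=p(1+m)\sqrt\rho$, we have $p(1+K_p)\le C\sqrt{pv}\,\rho^{-3/8}$.

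We may thus take $z=\sqrt{p/V}$ in \eqref{eq:key}, and the exponent there is $p/2+o(p)$. Stirling's formula gives
\begin{equation}\label{eq:sharp}
\|X-\mu\|_p\le(1+o(1))\sqrt{pV/e}.
\end{equation}
Let $Y$ be any sum covered by Proposition \ref{prop:gen}, with mean at most $\tau\mu$ and degree parameter at most $2^dm$. The proposition also gives
\begin{equation}\label{eq:inc}
\|Y-\E Y\|_p\le C\sqrt{pv}\,(\sqrt\tau+\rho^{-3/8}).
\end{equation}

\emph{Upper bound.} Fix $\delta\in(0,1/2)$. By the assumption on the radii, we can choose $q\in(1,1+\delta)$ with the following property. For $n_k=\lceil q^k\rceil$ and large $k$, the radii $\veps_n$ with $n_k\le n\le n_{k+1}$ lie in $[r_k,(1+\delta)r_k]$, where $r_k$ is their minimum. Evaluate $\mu,v,V,p,\rho$ at $(n_k,r_k)$, and put
\[
Z_n=\sup_{r_k\le\veps\le(1+\delta)r_k}|X_{n,\veps}-\mu(n,\veps)| .
\]

Choose $J$ with $2^J\asymp\sqrt\rho$. For $0\le j\le J$, form nested partitions of the interval of radii into $2^j$ pieces of equal $\theta$-increment. By Lemma \ref{lem:geo}(ii), the increment of $X_{n_k,\veps}$ over a piece has mean at most $C\delta2^{-j}\mu$. It satisfies \eqref{eq:inc}.

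Every point of the finest partition is reached from $r_k$ using at most one increment from each level. By monotonicity, passing from these points to the whole interval costs at most $C\delta2^{-J}\mu\le C\delta\sqrt{pv}$. The maximum of $2^j$ variables has $L^p$ norm at most $2^{j/p}$ times their largest norm. For $p\ge4$, therefore,
\begin{align*}
\|Z_{n_k}\|_p&\le\|X-\mu\|_p+C\sqrt{pv}\Big(\delta+\sum_{j=0}^J2^{j/4}\big(\sqrt{\delta2^{-j}}+\rho^{-3/8}\big)\Big)\\
&\le(1+C\sqrt\delta+o(1))\sqrt{pV/e}.
\end{align*}

For each $\veps$, the $U$-statistic $X_{n,\veps}/\binom n2$ is a reverse martingale with respect to the exchangeable $\sigma$-fields. Hence $Z_n/\binom n2$ is a reverse submartingale. Doob's inequality gives, for large $k$,
\[
\Big\|\max_{n_k\le n\le n_{k+1}}Z_n\Big\|_p\le(1+C\sqrt\delta)\sqrt{pV/e}.
\]
The probability that this maximum exceeds $(1+\delta)(1+C\sqrt\delta)\sqrt{pV}$ is at most
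\[
(1+\delta)^{-p}e^{-p/2}\le(\log n_k)^{-1-2\log(1+\delta)},
\]
which is summable. By \eqref{eq:var} and monotonicity of $\theta$ and $\bar h$ in $\veps$, we have $V_n\ge(1-o(1))V$ throughout the block. Apply the Borel--Cantelli lemma and let $\delta\to0$.

\emph{Lower bound.} Fix a large integer $L$ and take $n=L^k$. Let $X_k'$ be the cut at radius $\veps_n$ formed by the points with indices in $(L^{k-1},L^k]$. Denote its mean and variance by $\mu'$ and $V'$. These cuts are independent, and \eqref{eq:var} gives $V'\ge((1-1/L)^3-o(1))V_n$.

The remainder $Y=X_n-X_k'$ has mean at most $2\mu_n/L$. By \eqref{eq:inc}, Markov's inequality and $\sum_ke^{-p}<\infty$, almost surely
\[
|Y-\E Y|\le CL^{-1/2}\sqrt{V_n\log\log n}\qquad\text{for all large }k.
\]
For either sign and large $k$,
\[
\Prob\Big(\pm(X_k'-\mu')\ge(1-\delta)\sqrt{2V'\log\log n}\Big)\ge\frac1{\log n}.
\]
To see this, let $n'=n-n/L$. If $\mu'>\log^{10}n'$, the error in \eqref{eq:BE} is $O(\log^{-5}n)$ by \eqref{eq:dich}. The corresponding normal tail is $(\log n)^{-(1-\delta)^2+o(1)}$. Otherwise $V'\sim\mu'$, and \eqref{eq:poi} and \eqref{eq:poitail} give the same asymptotic.

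Since $\sum_k1/\log L^k=\infty$, these events occur infinitely often almost surely. Let $\delta\to0$ and $L\to\infty$. \qed

\section{Proof of Theorem \ref{th:ldp}}\label{sec:ldp}

By Lemma \ref{lem:geo}, $\frac13\log(1/\veps)\le\ell\le d\log(1/\veps)$ for large $n$. Put $\Lambda=\min\{\mu,\ell\sqrt\mu\}$. Then $\Lambda\to\infty$, and $\Lambda=o(n)$ because $\sqrt\mu\le Cn\veps^{d/2}$.

Passing to subsequences, we may assume that $\ell/\sqrt\mu\to\kappa\in[0,\infty]$. Then $I_n(\delta)/\Lambda$ converges to a positive continuous function of $\delta$. The limit is $2\sqrt\delta$ if $\kappa=0$, and $H(1+\delta)$ if $\kappa=\infty$.

Fix a small $\eta>0$ and a large integer $R$. Consider the $R$ grids of cubes of side $R\veps$ shifted by $j\veps(1,\dots,1)$, $0\le j<R$. In each coordinate, an edge almost surely crosses at most one hyperplane at a multiple of $\veps$. So it is split by at most $d$ of the grids. Some grid therefore retains a fraction at least $1-d/R$ of the cut inside its cubes.

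Given a Poisson process on $D$ of intensity at most $n$, let $N_Q$ be the number of points in a cube $Q$. Let $X_Q$ be the cut inside $Q$, and $\mu_Q=\E X_Q$. Within one grid, different cubes are independent. Also $\E N_Q\le m_R:=n(R\veps)^d$ and $X_Q\le N_Q^2/4$.

\emph{Upper bound.} Use intensity $n$. By monotonicity and $\Prob(\Pi_n\ge n)\ge1/2$, it suffices, at the cost of a factor $2R$, to bound for each grid
\begin{equation}\label{eq:target}
\Prob\Big(\sum_QX_Q\ge(1+\delta')\mu\Big),\qquad1+\delta'=(1+\delta)(1-d/R).
\end{equation}
We take $R$ large and $\eta$ small enough that $\delta'>\eta$. Set $b_0=7d/\eta$, $b=\max\{b_0,\sqrt\mu/\ell^2\}$, and
\[
Y=\sum_QX_Q\1_{\{N_Q\le b\}},\qquad S=\sum_QN_Q\1_{\{N_Q>b\}} .
\]
Then $\sum X_Q\le Y+S^2/4$. We claim that if $0\le z=O(\min\{1,\ell/\sqrt\mu\})$, then
\begin{equation}\label{eq:mgf}
\log\E e^{zY+(1-\eta)\ell S}\le(1+o(1))\mu(e^z-1)+o(1).
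\end{equation}

The expectation factors over the $O(\veps^{-d})$ cubes. Since $m=\sqrt\mu e^{-\ell}$, for large $n$ we have
\[
\E\big[e^{(1-\eta)\ell N_Q}\1_{\{N_Q>b\}}\big]
\le\sum_{j>b}\Big(\frac{e\,m_Re^{(1-\eta)\ell}}j\Big)^j
\le\sum_{j>b_0}e^{-\eta\ell j/2}=o(\veps^d).
\]
It remains to estimate $\phi(z)=\E[e^{zX_Q}\1_{\{N_Q\le b\}}]$.

If $b>b_0$, then $zb=O(1/\ell)$. Adding two points to a configuration of at most $b-2$ points adds at most $2b$ edges. The Mecke formula thus gives $\phi'(s)\le\mu_Qe^{2sb}\phi(s)$ for $s\ge0$. Hence $\phi(z)\le\exp((1+o(1))\mu_Qz)$.

If $b=b_0$, then $m\le b_0\ell^2e^{-\ell}\to0$. The Mecke formula gives
\[
\Prob(X_Q\ge2)\le\E[X_Q\1_{\{N_Q\ge3\}}]\le\mu_Qm_R .
\]
As $z$ and $b$ are bounded, $\phi(z)\le1+(1+o(1))\mu_Q(e^z-1)$. Both estimates are uniform in $Q$, and $\sum\mu_Q\le n^2\theta/2\sim\mu$. This proves \eqref{eq:mgf}.

The event in \eqref{eq:target} is covered by the finitely many events
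\[
\{S\ge2\sqrt{s\mu},\ Y\ge(1+a)\mu\},\qquad
s\in\eta\mathbb Z\cap[0,\delta'],\quad a=\delta'-s-\eta,
\]
where the condition on $Y$ is omitted if $a\le0$. Apply Markov's inequality and \eqref{eq:mgf}. If $a\le0$, take $z=0$. If $a>0$ and $\kappa>0$, take $z=\log(1+a)$. If $a>0$ and $\kappa=0$, take $z=K\ell/\sqrt\mu$, which gives the bound $e^{-(Ka-o(1))\Lambda}$ with $K$ arbitrarily large. In each case the probability is at most
\[
\exp\big(-(1-\eta)I_n(\delta'-\eta)+o(\Lambda)\big).
\]
Let $\eta\to0$ and $R\to\infty$.

\emph{Lower bound.} Take independent Poisson processes of intensities $\eta n$ and $(1-2\eta)n$. Their union has more than $n$ points with probability at most $e^{-c_\eta n}$. Since $\Lambda=o(n)$, it suffices to prove the lower bound for the cut of this union.

Use the sets $A_1,A_2$ of Lemma \ref{lem:geo}. For fixed $s\ge0$, the first process has at least $\sqrt{s\mu}$ points in each of them with probability at least
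\[
\exp\big(-(2+o(1))\ell\sqrt{s\mu}\big).
\]
This follows from $\Prob(\Pi_a=j)\ge e^{-a}(a/j)^j$ and $m=o(\sqrt\mu)$. These points produce at least $s\mu$ cut edges.

The cut $X'$ of the second process has mean asymptotic to $(1-2\eta)^2\mu$. Its variance is at most $\E X'+n^3\int\bar h^2=O(v)=o(\mu^2)$. If $\kappa=0$, choose $s=\delta+5\eta$ and use $\Prob(X'\ge(1-5\eta)\mu)\to1$. Letting $\eta\to0$ gives the result.

If $\kappa>0$, then $m\to0$. Choose a grid for the second process with $\sum\mu_Q\ge(1-d/R)\E X'$. We have $X'\ge\sum_Q\1_{\{X_Q\ge1\}}$. These indicators are independent, and their probabilities lie between $e^{-m_R}\mu_Q$ and $\mu_Q$, where $\mu_Q\le m_R^2\to0$.

Along a further subsequence, the mean of their sum is asymptotic to $\alpha\mu$ for some $\alpha\in[(1-d/R)(1-2\eta)^2,1]$. Its logarithmic moment generating function, divided by $\mu$, converges to $\alpha(e^z-1)$. For $0\le s\le\delta$, the G\"artner--Ellis theorem gives
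\[
\Prob\big(X'\ge(1+\delta-s)\mu\big)\ge
\exp\Big(-\mu\alpha H\Big(\frac{1+\delta-s}\alpha\Big)-o(\mu)\Big).
\]
Choose $s$ minimizing $H(1+\delta-s)+2\kappa\sqrt s$, with $s=0$ if $\kappa=\infty$. Multiply the two probabilities, and let $\eta\to0$ and $R\to\infty$. \qed

\appendix

\section{Proof of Lemma \ref{lem:geo}}\label{app:geo}

A ball of radius $\veps/2$ centered in $D$ has a full orthant in $D$. It therefore meets $D$ in volume at least $c_0\veps^d$. If $h(x,y)=1$, consider this ball centered at $(x+y)/2$. Each of its points $z\in D$ satisfies $h(x,z)+h(y,z)=1$. This gives the first assertion of (i). The second follows from $\bar h\le\Delta$ and
\[
\int_D\bar h^2=\frac12\iint h(x,y)\big(\bar h(x)+\bar h(y)\big)\Rd x\Rd y .
\]

For (ii), let $w(z)=\int_{D\cap(D-z)}|u(x+z)-u(x)|\Rd x$. Then $\theta(\veps)=\int_{|z|\le\veps}w$, so $\theta$ is continuous and nondecreasing. Continuity of translations in $L^1$ gives $\theta=o(\veps^d)$.

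By (i), $c_0\veps^dw(z)\le2\theta$ for $|z|\le\veps$. Convexity of $D$ gives $w(z)\le kw(z/k)$ for every positive integer $k$. Hence, for all $z$,
\[
w(z)\le C\lceil|z|/\veps\rceil\,\veps^{-d}\theta(\veps).
\]
Integrating over $\veps<|z|\le(1+\delta)\veps$ proves the growth bound. Integrating over $|z|\le\sqrt d$, where the integral of $w$ is $2|\Omega||\Omega^c|$, proves the lower bound on $\theta$.

Condition \eqref{eq:R} reads $\theta\le c_*|\Omega||\Omega^c|\veps^d$. By (ii) it forces $\veps\le Cc_*$, so the two inequalities in (iii) hold for small $c_*$.

The proportion of $D\cap B(x,\veps/2)$ occupied by $\Omega$ is continuous in $x\in D$. If it were always below $1/2$, then $\bar h\ge c_0\veps^d/2$ on $\Omega$, and $\theta\ge c_0\veps^d|\Omega|/2$. This is impossible for small $c_*$. By symmetry the proportion cannot always exceed $1/2$. It therefore equals $1/2$ at some point, and we choose $A_1,A_2$ in the ball centered there. \qed

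\section{Proof of Lemma \ref{lem:sum}}\label{app:sum}

Let $1\le j\le\min\{N,p/2\}$ be an integer. Write $p=p_1+\dots+p_j$ with each $p_i$ even and $2\le p_i\le2p/j$. All terms in the expansion of $\E(\sum Y_i)^p$ are nonnegative. Keeping those with $j$ distinct indices and these exponents gives
\[
\E\Big(\sum_iY_i\Big)^p\ge\binom Nj\Big(\frac aN\Big)^j\frac{p!}{p_1!\cdots p_j!}
\ge\Big(\frac aj\Big)^j\Big(\frac j{2e}\Big)^p .
\]
If $p\le a$, take $j=p/2$ to obtain $\|\sum Y_i\|_p\ge c\sqrt{pa}$.

If $p>a$, take $j=\min\{N,\lceil p/(2\log(2+p/a))\rceil\}$. The assumption $\beta(p,a)\ge\kappa$ gives $j\log(2+p/a)\le C_\kappa p$. Thus $(a/j)^j\ge(a/p)^j\ge e^{-C_\kappa p}$, and $\|\sum Y_i\|_p\ge c_\kappa j$. \qed

\section{Proof of Lemma \ref{lem:var}}\label{app:var}

We use D\'avila's theorem \cite{Dav} in the following form. If $U$ is an open cube, $u\in BV(U)$, and $\eta\ge0$ is bounded, radial and compactly supported, then
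\begin{equation}\label{eq:dav}
\frac1{\veps^{d+1}}\iint_{U\times U}\eta\Big(\frac{x-y}\veps\Big)|u(x)-u(y)|\Rd x\Rd y
\longrightarrow|Du|(U)\int\eta(z)|z_1|\Rd z .
\end{equation}
Since $u$ takes only the values $0$ and $1$,
\[
2|u(x)-u(y)||u(x)-u(z)|=|u(x)-u(y)|+|u(x)-u(z)|-|u(y)-u(z)| .
\]
Integrating over $x,y,z\in D$ with $|x-y|,|x-z|\le\veps$ gives
\begin{align*}
\int_D\bar h^2={}&\iint h(x,y)\,|B(x,\veps)\cap D|\Rd x\Rd y\\
&-\frac12\iint|u(y)-u(z)|\,|B(y,\veps)\cap B(z,\veps)\cap D|\Rd y\Rd z .
\end{align*}

Let $U=(\tau,1-\tau)^d$ and $\veps<\tau$. For pairs in $U\times U$, the two volumes are $\omega_d\veps^d$ and $\veps^d(\1_B*\1_B)((y-z)/\veps)$, so \eqref{eq:dav} applies. The other pairs contribute at most $C\veps^d\iint_{D^2\setminus U^2}h_{2\veps}$ in absolute value. Applying \eqref{eq:dav} on both $D$ and $U$ bounds this by $\veps^{2d+1}(C|Du|(D\setminus U)+o(1))$. Letting $\veps\to0$ and then $\tau\to0$, we find
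\[
\veps^{-2d-1}\int_D\bar h^2\longrightarrow
\Per(\Omega)\Big(\omega_d\sigma_d-\frac12\int_B\int_B|y_1-z_1|\Rd y\Rd z\Big).
\]
Put $a(t)=|B\cap\{z_1\ge t\}|$. Then $\sigma_d=2\int_0^1a$, and half the double integral equals $2\int_0^1a(\omega_d-a)$. The expression in parentheses is therefore $2\int_0^1a^2=\gamma_d$. \qed

\begin{thebibliography}{99}

\bibitem{AK} R. Adamczak and D. Kutek, \emph{Exponential inequalities and laws of the iterated logarithm for multiple Poisson--Wiener integrals and Poisson $U$-statistics}, arXiv:2408.04090.

\bibitem{ACPP} E. Arias-Castro, B. Pelletier and P. Pudlo, \emph{The normalized graph cut and Cheeger constant: from discrete to continuous}, Adv. in Appl. Probab. 44 (2012).

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989).

\bibitem{BR} S. Bachmann and M. Reitzner, \emph{Concentration for Poisson $U$-statistics: subgraph counts in random geometric graphs}, Stochastic Process. Appl. 128 (2018).

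\bibitem{BG} G. Bonnet and A. Gusakova, \emph{Concentration inequalities for Poisson $U$-statistics}, arXiv:2404.16756.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{CH} S. Chatterjee and M. Harel, \emph{Localization in random geometric graphs with too many edges}, Ann. Probab. 48 (2020).

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{CFG} A. Cuevas, R. Fraiman and L. Gy\"orfi, \emph{Towards a universally consistent estimator of the Minkowski content}, ESAIM Probab. Stat. 17 (2013).

\bibitem{Dav} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002).

\bibitem{GMT} N. Garc\'ia Trillos, R. Murray and M. Thorpe, \emph{From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds}, Arch. Ration. Mech. Anal. 244 (2022).

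\bibitem{GSB} N. Garc\'ia Trillos, D. Slep\v{c}ev and J. von Brecht, \emph{Estimating perimeter using graph cuts}, Adv. in Appl. Probab. 49 (2017). Statements and numbering refer to arXiv:1602.04102.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, in High Dimensional Probability II, Birkh\"auser, 2000.

\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. 171 (2022).

\bibitem{JJ} S. R. Jammalamadaka and S. Janson, \emph{Limit theorems for a triangular scheme of $U$-statistics with applications to inter-point distances}, Ann. Probab. 14 (1986).

\bibitem{JY} R. Jim\'enez and J. E. Yukich, \emph{Nonparametric estimation of surface integrals}, Ann. Statist. 39 (2011).

\bibitem{Kw} S. Kwapie\'n, \emph{Decoupling inequalities for polynomial chaos}, Ann. Probab. 15 (1987).

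\bibitem{La} R. Lata{\l}a, \emph{Estimation of moments of sums of independent real random variables}, Ann. Probab. 25 (1997).

\bibitem{MP} T. M\"uller and M. D. Penrose, \emph{Optimal Cheeger cuts and bisections of random geometric graphs}, Ann. Appl. Probab. 30 (2020).

\bibitem{Ru} A. Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields 78 (1988).

\bibitem{ST} Y. Sakihara and K. Tsunoda, \emph{Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime}, arXiv:2609.14923.

\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, \emph{Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs}, Ann. Probab. 47 (2019).

\bibitem{Zh} Z.-S. Zhang, \emph{Berry--Esseen bounds for generalized $U$-statistics}, Electron. J. Probab. 27 (2022).

\end{thebibliography}

\end{document}
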